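# Lissajous geometry and intermittent disappearance of displaced vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex set off the centre of an asymmetric trap has an oscillating orbital angular momentum (OAM), and its core can be ejected to infinity. Hosseini *et al.* found this in a squeezed harmonic trap and, to first order, in a quartic one. They asked whether some auxiliary space makes the motion trivial, as the Bloch sphere does for Rabi-coupled fields. We give such a space for three-mode vortices in every trap: the core is the central projection of a three-dimensional Lissajous figure, read through a static map. We prove that there is at most one core in all traps that separate in Cartesian, polar or elliptic coordinates, and in slightly deformed circular and elliptic wells. An instantaneous passage through infinity turns out to require soft confinement. When $\int^\infty dr/\sqrt V$ converges, the vortex ceases to exist for finite intervals. With a weak anharmonicity $\lambda x^4$, it disappears and returns of order $\lambda^{-1/2}$ times at each reversal of the OAM, where first-order theory predicts a single passage.

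## 1. Introduction

Vortices are the topological defects of a complex wave. Each is a point of zero density around which the phase winds by a multiple of $2\pi$, and this winding protects it against small deformations [1]. In a beam or a trapped fluid of finite size, a vortex also comes with OAM [2]. The winding is an integer attached to the core, whereas the OAM is an average over the whole field, and the two differ once the core is displaced.

The OAM of such a field can depend on time [3,4]. For Rabi-coupled polaritons, the resulting motion of the core is the stereographic image of a uniform rotation on a sphere [3], a picture since extended to moving and multiple vortices [5]. Hosseini *et al.* [6] found similar motion for a single field in squeezed and anharmonic traps. They left two questions open. Is there a space in which these motions also become simple? When does the core behave as a particle?

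Earlier results on the moving core concern modes known in closed form. Vortex lines in quadratic potentials were solved in Ref. [7]. Charge inversion in astigmatic Gaussian beams was observed in Ref. [8], and trajectories in Gaussian beams were derived in Refs. [9,10]. Moving nodes of three-state superpositions have been studied in the box [11] and the oscillator [12,13]. In particular, Ref. [12] expresses the node through ratios of sines and bounds the region it visits.

Here we answer the first question for an arbitrary trap (Section 2), and prove that the core is unique in a large class of traps whose modes are not explicit (Section 3). We then treat quantum wells (Section 4), harmonic potentials, where we answer the second question (Section 5), anharmonic potentials (Section 6) and Rabi-coupled fields (Section 7). Section 8 concludes. We work in the linear regime, with $\hbar=m=1$.

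## 2. Arbitrary confining potential

Let $H=-\frac12\nabla^2+V$, with $V$ real and smooth, act on the plane or inside hard walls. Let $\phi_0>0$ be its ground state, and $\phi_1,\phi_2$ two real excited states, all orthonormal, with energies $E_j$. We write $\omega_j=E_j-E_0$ and $\delta=\omega_1-\omega_2$. By a displaced vortex we mean the exact solution

$$
\psi=\sum_{j=0}^2a_j(t)\phi_j,\qquad a_j=\rho_je^{i\theta_j},\qquad \theta_j=\theta_j(0)-E_jt, \tag{1}
$$

with $\rho_j>0$ and $\sum\rho_j^2=1$. The width-matched harmonic states of Ref. [6] have this form. Its anharmonic solution approximates this form by keeping the harmonic mode profiles.

We separate the geometry of the trap from the time dependence. The geometry is contained in the static map

$$
F(\mathbf r)=(u,v)=(\phi_1/\phi_0,\ \phi_2/\phi_0), \tag{2}
$$

with Jacobian $J=u_xv_y-u_yv_x$. We call its image $\Sigma$ the *screen*. The time dependence is contained in the real vector

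$$
\mathbf n=\operatorname{Re}\mathbf a\times\operatorname{Im}\mathbf a
=(\rho_1\rho_2\sin\chi,\ \rho_0\rho_2\sin\alpha,\ \rho_0\rho_1\sin\gamma), \tag{3}
$$

where $\chi=\theta_2-\theta_1$, $\alpha=\theta_0-\theta_2$ and $\gamma=\theta_1-\theta_0$. In optics, the same construction gives the normal to a polarization ellipse [14]. The components of $\mathbf n$ are three uncoupled oscillators,

$$
\ddot n_0=-\delta^2n_0,\qquad \ddot n_1=-\omega_2^2n_1,\qquad \ddot n_2=-\omega_1^2n_2, \tag{4}
$$

so $\mathbf n(t)$ draws a Lissajous figure, however anharmonic the trap is.

Since $\psi=\phi_0\,\mathbf a\cdot(1,u,v)$, the field vanishes exactly where $(1,u,v)$ is orthogonal to both $\operatorname{Re}\mathbf a$ and $\operatorname{Im}\mathbf a$. For $\mathbf n\ne0$, this means that $(1,u,v)$ is parallel to $\mathbf n$. Therefore, **in any trap, the cores are the solutions of**

$$
F(\mathbf r_c)=\mathbf q(t)\equiv\frac{(n_1,n_2)}{n_0}. \tag{5}
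$$

The point $\mathbf q$ is the Lissajous figure projected from the origin onto a plane. Equivalently, it is the gnomonic projection of the point $\mathbf n/|\mathbf n|$ of the unit sphere. The unbounded accelerations of the core are thus an effect of perspective on the smooth motion (4). This is the auxiliary space asked for in Ref. [6].

At a core, the Jacobian of $(\operatorname{Re}\psi,\operatorname{Im}\psi)$ is $\phi_0^2n_0J$. Where this is nonzero, the charge is $\operatorname{sign}(n_0J)$. For $\delta\neq0$, we call an instant with $n_0=0$ a *reversal*. At a reversal with $\mathbf n\neq0$, which we call generic, the field has no zero. If instead $\mathbf n=0$, the field is real up to a constant phase. Its zeros then form the preimage of a straight line, that is, an edge dislocation.

The same vector determines the current $\mathbf j=\operatorname{Im}(\psi^*\nabla\psi)$:

$$
\begin{aligned}
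\mathbf j&=\phi_0^2\,[\,n_2\nabla u-n_1\nabla v+n_0(u\nabla v-v\nabla u)\,]\\
&=n_0\phi_0^2\,[\,(u-q_1)\nabla v-(v-q_2)\nabla u\,].
\end{aligned} \tag{6}
$$

Suppose that the trap is even in $x$ and $y$, with $\phi_1$ odd in $x$ only and $\phi_2$ odd in $y$ only. By parity, one term of Eq. (6) survives in each of the mean momenta:

$$
\langle L_z\rangle=c_0n_0,\qquad \langle p_x\rangle=c_1n_2,\qquad \langle p_y\rangle=-c_2n_1. \tag{7}
$$

Here $c_0=\int\phi_0^2(u\partial_\varphi v-v\partial_\varphi u)$, $c_1=\int\phi_0^2u_x$ and $c_2=\int\phi_0^2v_y$ are constants of the trap. They are positive in the symmetric Cartesian and radial traps of Section 3, by the monotonicity proved there. Whenever they are nonzero, the three axes of the auxiliary space are the OAM and the two linear momenta, and

$$
F(\mathbf r_c)=\frac{c_0}{\langle L_z\rangle}\left(-\frac{\langle p_y\rangle}{c_2},\ \frac{\langle p_x\rangle}{c_1}\right). \tag{8}
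$$

Equation (5) also gives the long-time statistics of the core. Since $\chi=-\alpha-\gamma$,

$$
\rho_1q_1=-\rho_0\frac{\sin\alpha}{\sin(\alpha+\gamma)},\qquad
\rho_2q_2=-\rho_0\frac{\sin\gamma}{\sin(\alpha+\gamma)}.
$$

For $\alpha,\gamma>0$ and $\alpha+\gamma<\pi$, this is the sine rule for a triangle with sides $\rho_0$, $\rho_1|q_1|$ and $\rho_2|q_2|$. Passare [15] showed that the map from these two angles to the logarithms of the two variable sides is one-to-one and preserves area. The torus of $(\alpha,\gamma)$ has area $4\pi^2$ and consists of eight copies of this range of angles, two for each quadrant of $\mathbf q$. If $\omega_1/\omega_2$ is irrational, the angles are equidistributed on the torus. The time-averaged density of $\mathbf q$ is then

$$
P(\mathbf q)=\frac1{2\pi^2|q_1q_2|}\quad\text{where}\quad
\big|\rho_1|q_1|-\rho_2|q_2|\big|<\rho_0<\rho_1|q_1|+\rho_2|q_2|, \tag{9}
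$$

and zero elsewhere. This law is the same for every trap.

In particular, the orbit is then dense in an open set. No continuous one-to-one map sends an open planar set into a circle. Hence no static change of coordinates can turn this motion into a rigid rotation of a two-dimensional sphere, and the Rabi picture cannot carry over unchanged.

## 3. Separable potentials

Equation (5) describes a single vortex if $F$ is one-to-one. We prove this for three classes of traps, with $V\to\infty$ in any unbounded direction.

- **Cartesian:** $V=V_1(x)+V_2(y)$ on a product of intervals. The states $\phi_1$ and $\phi_2$ carry the first excitation along $x$ and along $y$.
- **Radial:** $V=V(r)$ on a disc or the plane. Here $\phi_0=f_0(r)$, and $(\phi_1,\phi_2)=f_1(r)(\cos\varphi,\sin\varphi)$ is the lowest dipole pair.
- **Elliptic:** with $x+iy=d\cosh(\mu+i\nu)$, the potential is even in $x$ and $y$ and has the form

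$$
V=\frac{U_1(\mu)+U_2(\nu)}{h_1(\mu)+h_2(\nu)},\qquad h_1=d^2\sinh^2\mu,\quad h_2=d^2\sin^2\nu, \tag{10}
$$

on $\mu<\mu_m\le\infty$. Here $\phi_1$ and $\phi_2$ are the lowest states that are odd in $x$ only and in $y$ only.

**In all three classes, $F$ is a diffeomorphism onto an open screen $\Sigma$, with $J>0$ for suitable signs of the modes. The field has exactly one vortex, of charge $\operatorname{sign}n_0$, when $\mathbf q(t)\in\Sigma$, and none otherwise.** In particular, no vortex–antivortex pair is ever created. No smallness or convexity of the potential is assumed.

Related results exist in spectral theory. Monotonicity of the radial ratio for the ball is known from Ref. [16]. The extrema of a single ratio $\phi_1/\phi_0$ in symmetric domains are located in Ref. [17]. For the Neumann Laplacian, two eigenfunctions give global coordinates on a simply connected domain when the first positive level is double [18], and also near a disc [19]. A time-varying OAM requires $E_1\ne E_2$, and our result allows any such splitting.

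The proof uses Sturm comparison. If $X_j''=Q_jX_j$ and $X_0>0$, the Wronskian obeys

$$
W=X_0^2\,(X_j/X_0)',\qquad W'=(Q_j-Q_0)X_0X_j. \tag{11}
$$

Suppose that $W\ge0$ at the left end of an interval and $W=0$ at the right end. Suppose also that $W'$ is positive up to some point, possibly the left end, and negative after it. Then $W>0$ inside, so $X_j/X_0$ has a positive derivative. We call this the Wronskian rule.

In the Cartesian case, $W$ vanishes at both ends and $W'=-2\omega_1X_0X_1$. The first excited state $X_1$ has one node, and we take it negative on the left. The rule gives $u'(x)>0$, and likewise $v'(y)>0$. The screen is a rectangle, possibly infinite.

In the radial case, put $A=f_1/f_0$ and $W=rf_0^2A'$. The radial equations give

$$
W'=rf_0f_1\,(r^{-2}-2\omega_1). \tag{12}
$$

Again $W$ vanishes at both ends, and the bracket decreases, so $A'>0$ for $r>0$. Also $A(0)=0$ and $A'(0)>0$. Thus $F=A(r)(\cos\varphi,\sin\varphi)$ is a diffeomorphism onto a disc or the plane.

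The elliptic case involves a second separation constant and is proved in Appendix A.

## 4. Infinite quantum wells

In a rectangular well of sides $L_x$ and $L_y$, one has $u=2\sin(\pi x/L_x)$ and $v=2\sin(\pi y/L_y)$. The core is at

$$
\mathbf r_c=\left(\frac{L_x}\pi\arcsin\frac{q_1}2,\ \frac{L_y}\pi\arcsin\frac{q_2}2\right) \tag{13}
$$

as long as $|q_1|,|q_2|<2$. It leaves through a wall when $\mathbf q$ leaves this square, and the field has no vortex until $\mathbf q$ returns.

For any smooth bounded well, $\phi_0$ vanishes to exactly first order at the wall, by Hopf's lemma. The screen is therefore bounded. At a generic reversal $|\mathbf q|\to\infty$, so **each generic reversal is surrounded by a finite interval in which the field has no zero inside the well**. This does not require separability.

In a circular well $\delta=0$, and the OAM is constant. For $n_0\ne0$, the point $\mathbf q$ moves on an ellipse. If this ellipse crosses the rim of $\Sigma$, a lone vortex leaves and re-enters without changing the OAM.

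Real micropillars are neither exactly separable nor exactly symmetric. Consider a circular or elliptic well of Section 3, with $V$ smooth up to the wall and with no further level at $E_1$ or $E_2$. The flat circular well is an example. Appendix B proves that **$F$ remains a diffeomorphism under every sufficiently small smooth deformation of the wall and of the potential**. The core thus remains unique at all times, including near the wall.

## 5. Squeezed harmonic potential

For $V=\frac12(\omega_1^2x^2+\omega_2^2y^2)$, set $\beta_j=\omega_j^{-1/2}$. Then $F=\sqrt2\,(x/\beta_1,y/\beta_2)$, and the screen is the whole plane. The core is missing only at the instants of reversal. Equation (6) becomes

$$
\mathbf j=\phi_0^2\,\varpi(t)\,\hat{\mathbf z}\times(\mathbf r-\mathbf r_c),\qquad \varpi=\frac{2n_0}{\beta_1\beta_2}. \tag{14}
$$

This is the current of the ground-state density rotating rigidly about the core. A rotating-body analogy for free vortex beams was discussed in Ref. [20]. Integration gives $\langle\mathbf p\rangle=-\varpi\,\hat{\mathbf z}\times\mathbf r_c$ and $\langle L_z\rangle=I\varpi$, with $I=(\beta_1^2+\beta_2^2)/2$. Hence

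$$
\mathbf r_c=I\,\frac{\hat{\mathbf z}\times\langle\mathbf p\rangle}{\langle L_z\rangle}. \tag{15}
$$

The core is therefore an *instantaneous centre of rotation*. It goes to infinity when the flow passes through a pure translation, as it would for a rigid body.

We can now decide when the core of a state (1) acts as a particle. The effective-mass description of Ref. [6] requires $\langle\mathbf p\rangle=m_c\dot{\mathbf r}_c$. Assume this on some time interval, allowing $m_c$ to vary. Since $\langle\mathbf p\rangle$ is nonzero and perpendicular to $\mathbf r_c$, the distance $r_c$ must be constant. Then

$$
\beta_1^2n_1^2+\beta_2^2n_2^2=2r_c^2n_0^2 .
$$

The three terms oscillate at the frequencies $2\omega_2$, $2\omega_1$ and $2|\delta|$. If $\omega_1\ne\omega_2$, the largest of these occurs only once and cannot cancel. If $\omega_1=\omega_2$, cancellation requires $a_1^2+a_2^2=0$.

Conversely, if $\omega_1=\omega_2$ and $a_2=\pm ia_1$, the core circles at the frequency $\pm\omega_1$. The relation then holds with $m_c=-2\rho_1^2=-\beta_1^2/(\beta_1^2+r_c^2)$, which is the mass found in Ref. [6]. Thus, **among the harmonic states (1), an effective mass exists if and only if both the trap and the vortex are isotropic.**

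Equation (5) also extends to Gaussians of unmatched widths and to time-dependent trap frequencies, through the standard scaling solution [21]. One replaces $\beta_j$ by a solution of $\ddot b_j+\omega_j^2b_j=b_j^{-3}$, and $\omega_jt$ by $\int dt/b_j^2$. The three modes acquire a common chirp, which does not affect the zeros.

## 6. Anharmonic potential

The fate of an ejected core depends on whether the screen has an edge. Consider a trap of Section 3 along an unbounded coordinate $s$. Let $\tilde V(s)$ stand for $V_1$, $V_2$ or $V(r)$. In the elliptic case, let it stand for $U_1/s^2$ with $s=de^\mu/2$, which is asymptotic to $V$. Assume that $\tilde V$ is eventually nondecreasing. Appendix C proves that **the ratio of the modes is bounded along $s$ if and only if**

$$
\int^\infty\frac{ds}{\sqrt{\tilde V(s)}}<\infty. \tag{16}
$$

If the integral diverges in every direction, $F$ is a proper diffeomorphism and $\Sigma$ is the whole plane. The core then passes through infinity instantaneously, as in the harmonic case. If it converges in every direction, $\Sigma$ is bounded. Each generic reversal is then surrounded by a vortex-free interval, as if there were a wall.

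For power laws, this threshold is that of Davies and Simon [22]. They proved that every eigenfunction is bounded by a multiple of $\phi_0$ when $cr^k-C\le V\le C(r^k+1)$ with $k>2$ and $c>0$. By Eq. (5), the vortex-free intervals therefore occur in all such traps, separable or not.

We now solve the anharmonic trap of Ref. [6],

$$
V=\tfrac12(x^2+y^2)+\lambda x^4,\qquad\lambda>0 .
$$

Here $\omega_2=1$ and $v=\sqrt2\,y$. By Eq. (16), $u(x)$ tends to finite limits $\pm u_\infty$, so the screen is a strip. The exact trajectory is $x_c=u^{-1}(q_1)$, $y_c=q_2/\sqrt2$. The vortex is absent precisely when

$$
|\sin\alpha|\ge\kappa\,|\sin\chi|,\qquad \kappa=u_\infty\rho_1/\rho_0. \tag{17}
$$

Assume $\kappa>1$ and $0<\delta<1$, as holds for small $\lambda$. Absences are confined to the windows $|\sin\chi|\le1/\kappa$. Each window is centred on a reversal and lasts $T=(2/\delta)\arcsin(1/\kappa)$. We claim that the number $N$ of separate absences around a generic reversal satisfies

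$$
\left|\,N-\frac{2}{\pi\delta}\arcsin\frac1\kappa\,\right|\le2. \tag{18}
$$

For the lower bound, the window contains more than $T/\pi-1$ instants with $|\sin\alpha|=1$, and the vortex is absent at each. Between two of them lies an instant with $\sin\alpha=0$. There $\sin\chi\ne0$, because the reversal is generic, so the vortex is present.

For the upper bound, the zeros of $\sin\alpha$ cut the window into at most $T/\pi+2$ pieces. On each piece, $\xi=\sin\chi/\sin\alpha$ obeys

$$
\frac d{dt}\big(\dot\xi\,\sin^2\alpha\big)=(1-\delta^2)\,\xi\sin^2\alpha .
$$

Thus $|\xi|$ has no positive local maximum. The absence set $|\xi|\le1/\kappa$ is therefore connected within each piece, which proves Eq. (18).

Between two absences, the vortex comes all the way back. When $\sin\alpha=0$, Eq. (5) puts it at $x_c=0$ and $|y_c|=\rho_0/(\sqrt2\rho_2)$, independently of $\lambda$.

To evaluate Eq. (18), we need $u_\infty$, which perturbation theory at fixed $x$ does not give. Appendix D proves that, uniformly on the whole line as $\lambda\to0$,

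$$
u(x)=\frac{2\sqrt2\,x}{1+\sqrt{1+2\lambda x^2}}\,[1+o(1)],\qquad u_\infty=\frac2{\sqrt\lambda}\,[1+o(1)]. \tag{19}
$$

The standard level shifts give $\delta=3\lambda+O(\lambda^2)$ [23]. An isotropic vortex with offset $r_0$ in the harmonic limit has $\rho_1=\rho_2=\rho_0/(\sqrt2\,r_0)$. Therefore

$$
N=\frac{\sqrt2\,r_0}{3\pi\sqrt\lambda}\,[1+o(1)]. \tag{20}
$$

**The number of disappearances per reversal diverges as the anharmonicity is made weaker.** The first-order solution of Ref. [6] amounts to setting $u=\sqrt2\,x$. This removes the edges of the screen and leaves one instantaneous passage.

For irrational $\delta$, the angles $\alpha$ and $\chi$ are jointly equidistributed. By Eq. (17), the exact fraction of time without a vortex is then

$$
\frac4{\pi^2}\int_0^{\pi/2}\arcsin\frac{\sin\alpha}\kappa\,d\alpha
=\frac4{\pi^2}\sum_{k\ge0}\frac{\kappa^{-(2k+1)}}{(2k+1)^2}. \tag{21}
$$

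These results concern the state (1), built on the true modes. The Gaussian initial condition of Ref. [6] also contains an $O(\lambda)$ admixture of higher modes. Appendix D shows that, in any fixed disc and away from the reversals, its core follows Eq. (5) to $O(\lambda)$ for all times. We make no claim about its zeros in the far tails. For small $\lambda$, the exits take place at very low density, so the wells of Section 4 are better suited to observing the disappearance itself.

## 7. Rabi-coupled fields

It remains to see why the polaritonic case leads to a stereographic projection. When dispersion is neglected, the photon field is a fixed Gaussian times $b_0(t)+b_1(t)(x+iy)$ [3,6]. The derivation of Eq. (5) did not use the time dependence of $\mathbf a$. It therefore applies with $F=(x,y)$ and $\mathbf a=(b_0,b_1,ib_1)$, and gives

$$
n_0=|b_1|^2,\qquad n_1+in_2=-b_1^*b_0 . \tag{22}
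$$

Rescale so that $|b_0|^2+|b_1|^2=1$, which leaves $\mathbf q$ unchanged. Then $|\mathbf n|^2=n_0$. This is a sphere passing through the centre of projection, so the central projection (5) becomes a stereographic one.

The sphere thus arises because Rabi coupling keeps the vortex isotropic. There $n_0\ge0$, infinity is a single point, and the charge never changes. In an asymmetric trap, $\mathbf n$ crosses the plane $n_0=0$. The point $\mathbf q$ then crosses the line at infinity, and the vortex returns with the opposite charge.

## 8. Summary and Conclusions

The motion of a three-mode displaced vortex in any trap reduces to three harmonic oscillators and one static map. In mirror-symmetric traps, the oscillators give the OAM and the two linear momenta. This answers the question of Ref. [6] for both the squeezed and the anharmonic potentials, without perturbation theory, and yields the universal distribution (9).

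The static map is one-to-one in the Cartesian, radial and elliptic classes and in slightly deformed wells. Its range decides what happens to an ejected core. Under the condition (16), the vortex is absent for finite times, and in the weak quartic trap these absences multiply according to Eq. (20).

We have not determined all the traps for which $F$ is one-to-one. Interactions, and the narrow packets of Ref. [6] that excite many radial modes, also lie outside the present results.

## Appendix

### A. Elliptic coordinates

By symmetry, we work in the quadrant $0\le\mu<\mu_m$, $0\le\nu\le\pi/2$. With $\phi_j=X_j(\mu)Y_j(\nu)$, the equation separates into

$$
X_j''=2(U_1-E_jh_1+K_j)X_j,\qquad Y_j''=2(U_2-E_jh_2-K_j)Y_j .
$$

Each $X_j$ vanishes at $\mu_m$. Parity imposes $Y_1(\pi/2)=0$ and $X_2(0)=Y_2(0)=0$, with a vanishing derivative at all the other ends.

The required states do have this product form. For each set of boundary conditions, add the lowest eigenvalues of $-\frac12\partial_\mu^2+U_1-Eh_1$ and $-\frac12\partial_\nu^2+U_2-Eh_2$. The sum is continuous in $E$, nonnegative for $E\le\inf V$, and tends to $-\infty$ as $E\to\infty$. Its zero gives a product solution that is positive inside the quadrant. Such a solution is the lowest state of its parity.

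Write $u=A(\mu)B(\nu)$ and $v=C(\mu)D(\nu)$, with $A=X_1/X_0$, $B=Y_1/Y_0$, $C=X_2/X_0$ and $D=Y_2/Y_0$. With $\Delta_j=K_j-K_0$, Eq. (11) gives

$$
W_X'=2(\Delta_j-\omega_jh_1)X_0X_j,\qquad W_Y'=2(-\Delta_j-\omega_jh_2)Y_0Y_j. \tag{23}
$$

Both brackets are strictly decreasing.

For $j=1$, $W_X$ vanishes at both ends. Since $h_1(0)=0$, this forces $\Delta_1>0$, and the Wronskian rule gives $A'>0$ for $\mu>0$. Because $\Delta_1>0$, we also have $W_Y'<0$. As $W_Y(0)=0$, it follows that $B'<0$ on $(0,\pi/2]$.

For $j=2$, both Wronskians are positive at the left end and zero at the right end. The rule gives $C'>0$ on $[0,\mu_m)$ and $D'>0$ on $[0,\pi/2)$.

The Jacobian satisfies

$$
(h_1+h_2)\,J=A'BCD'+A\,(-B')\,C'D . \tag{24}
$$

Both terms are nonnegative. The first is positive for $\mu>0$ and $\nu<\pi/2$, and the second is positive for $\nu>0$. Only the focus $\mu=\nu=0$ remains. There $A'$, $C$, $B'$ and $D$ all have simple zeros, so the right-hand side is at least $c(\mu^2+\nu^2)$ nearby, with $c>0$. By continuity, $J>0$ at the focus too.

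The functions $u$ and $v$ have the signs of $x$ and $y$, so it suffices to check injectivity in the closed quadrant. Let $(\mu,\nu)$ and $(\mu',\nu')$ have the same $u$. If $\mu=\mu'$, then $\nu=\nu'$, because $B$ is strictly monotone. If $\mu<\mu'$, then either $\nu<\nu'$ or $\nu=\nu'=\pi/2$. In both cases $v$ is strictly larger at the second point. Hence $F$ is one-to-one.

### B. Deformed wells

We use a degree argument. The Neumann analogue near a ball is in Ref. [19].

Pull the deformed problem back to the original domain by a diffeomorphism close to the identity. The ground state and the span of $\phi_1,\phi_2$ are spectrally isolated. By continuity of spectral projections and Schauder estimates, $\phi_0$ and a suitable basis of this span vary continuously in $C^4$ up to the wall. Any other basis only composes $F$ with an invertible linear map. Since $\phi_0$ has a simple zero at the wall, $F$ varies continuously in $C^2$ and $J$ in $C^1$.

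Each eigenfunction ratio satisfies an equation of the form $\phi_0\nabla^2u+2\nabla\phi_0\cdot\nabla u=-2\omega_1\phi_0u$. Its normal derivative therefore vanishes at the wall. Hence $J=0$ on the wall, both before and after the deformation.

Before the deformation, the bracket in Eq. (12), or in $W_X'$ in Eq. (23), is strictly negative at the wall. Otherwise $W$ would increase throughout and could not end at zero. So $W$ vanishes to exactly third order there, and $A'$ and $C'$ to exactly first order. By Eq. (24), or by $J=AA'/r$ for the disc, the inward derivative of $J$ is positive all along the wall. This persists under a small deformation and keeps $J>0$ in a fixed layer next to the wall. On the remaining compact set, $J>0$ by continuity.

Before the deformation, $F$ maps the wall to a simple closed curve with nonzero tangent. This also persists. Since $J>0$, the number of preimages of a point off this curve equals the winding number, which is one inside and zero outside. Finally, $F$ is open in the interior. No interior point can map onto the curve, since nearby outside points would then have preimages. Thus $F$ is a diffeomorphism onto the inside of the curve.

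### C. Edges of the screen

Let $Z_0$ and $Z_1$ be the ground and excited factors along $s$. In the radial and elliptic cases, multiply them by $\sqrt s$. For large $s$, they can be taken positive, they decay, and they solve

$$
Z_j''=Q_jZ_j,\qquad Q_j=2\tilde V+O(1),\qquad Q_0-Q_1\to2\omega>0,
$$

where $\omega$ is the excitation energy. Put $k_j=-Z_j'/Z_j$. Integrating Eq. (11) from infinity gives

$$
\Big(\ln\frac{Z_1}{Z_0}\Big)'(s)=\int_s^\infty(Q_0-Q_1)(\sigma)\,\exp\Big[-\int_s^\sigma(k_0+k_1)\Big]\,d\sigma. \tag{25}
$$

We bound $k_j$ by the maximum principle. If $Q_j\ge k^2$ on $[s,\infty)$, comparison with $e^{-k\sigma}$ gives $k_j(s)\ge k$. If $0<Q_j\le k^2$ on $[s,s+1]$, comparison with $\sinh k(s+1-\sigma)$ gives $k_j(s)\le k\coth k\le k+1$. For large $s$, we have $\tilde V\le Q_j\le3\tilde V$, and so

$$
\sqrt{\tilde V(s)}\le k_j(s)\le2\sqrt{\tilde V(s+1)} .
$$

Insert these bounds in Eq. (25), together with $\omega\le Q_0-Q_1\le3\omega$. For the lower bound, keep only $\sigma\le s+1$. For large $s$, this gives

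$$
\frac{\omega}{8\sqrt{\tilde V(s+2)}}\le\Big(\ln\frac{Z_1}{Z_0}\Big)'\le\frac{3\omega}{2\sqrt{\tilde V(s)}} .
$$

Integration proves the criterion (16).

### D. Weak quartic anharmonicity

Let $p=x\sqrt{1+2\lambda x^2}$, so that $p\ge x$ and $0<p'\le2p/x$ for $x>0$. For small $\lambda$, the two lowest energies along $x$ lie in $(0,2)$, so $p^2-4\le Q_j\le p^2$. Take $x\ge3$. The first comparison of Appendix C gives $k_j\ge\sqrt{p^2-4}$.

For an upper bound on $k_j$, let $G=\exp[-\int(p+1/x)\,dx]$. It satisfies

$$
G''/G=(p+1/x)^2-p'+1/x^2\ge p^2\ge Q_j .
$$

Comparison with $G$ gives $k_j\le p+1/x$. Moreover, at any $\sigma\ge x$,

$$
-\Big(\frac{G^2}{2p}\Big)'=G^2\Big(1+\frac1{\sigma p}+\frac{p'}{2p^2}\Big)\le G^2\Big(1+\frac2{x^2}\Big).
$$

Here $Q_0-Q_1=2\omega_1$ exactly, so Eq. (25) yields

$$
\frac{\omega_1}{p\,(1+2/x^2)}\le(\ln u)'\le\frac{\omega_1}{\sqrt{p^2-4}} . \tag{26}
$$

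Let $\tilde u=2\sqrt2\,x/(1+\sqrt{1+2\lambda x^2})$. It obeys $(\ln\tilde u)'=1/p$ and $\tilde u(\infty)=2/\sqrt\lambda$. Fix $X\ge3$. By Eq. (26), the total variation of $\ln(u/\tilde u)$ on $[X,\infty)$ is at most

$$
\frac{\text{const}}{X^2}+|\omega_1-1|\,\ln\frac{\tilde u(\infty)}{\tilde u(X)},
$$

with a constant independent of $\lambda$ and $X$. The second term is $O(\lambda|\ln\lambda|)$. On $[0,X]$, the modes converge in $C^1$ to the harmonic ones, so $u/\tilde u\to1$ uniformly there. Letting $\lambda\to0$ and then $X\to\infty$ proves Eq. (19).

Finally, replace the modes in the initial state by the harmonic ones $\phi_j^0$, and let $\eta(t)$ be the resulting change in the solution. One-dimensional perturbation theory gives $E_j-E_j^0=O(\lambda)$ and $\|\phi_j-\phi_j^0\|=O(\lambda)$ [23]. Direct calculation gives $H^2\phi_j^0=(E_j^0)^2\phi_j^0+O(\lambda)$ in $L^2$. Hence $\|\eta\|+\|H^2\eta\|=O(\lambda)$, and both norms are conserved.

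Interior elliptic estimates then give $\eta=O(\lambda)$ in $C^1$ on any fixed disc, uniformly in time. In the coordinates $(u,v)$, the field divided by $\phi_0$ is thus an affine map plus an $O(\lambda)$ correction in $C^1$. The affine part has determinant $n_0$. Suppose that $|n_0|$ is bounded below and that the core given by Eq. (5) lies inside the disc, at a fixed distance or more from its rim. The contraction principle then gives exactly one zero in the disc, within $O(\lambda)$ of that core.

## References

1. J. F. Nye and M. V. Berry, Proc. R. Soc. Lond. A **336**, 165 (1974).
2. L. Allen, M. W. Beijersbergen, R. J. C. Spreeuw and J. P. Woerdman, Phys. Rev. A **45**, 8185 (1992).
3. L. Dominici *et al.*, "Full-Bloch beams and ultrafast Rabi-rotating vortices," arXiv:1801.02580.
4. L. Rego *et al.*, Science **364**, eaaw9486 (2019).
5. L. Dominici *et al.*, "Shaping the topology of light with a moving Rabi-oscillating vortex," arXiv:2108.02097; "Coupled quantum vortex kinematics and Berry curvature in real space," arXiv:2202.13210.
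6. F. Hosseini, M. A. Sadeghzadeh, A. Rahmani, F. P. Laussy and L. Dominici, "Temporal shaping and time varying orbital angular momentum of displaced vortices," arXiv:2006.07173.
7. I. Bialynicki-Birula, Z. Bialynicka-Birula and C. Śliwa, "Motion of vortex lines in quantum mechanics," arXiv:quant-ph/9911007.
8. G. Molina-Terriza, J. Recolons, J. P. Torres, L. Torner and E. M. Wright, Phys. Rev. Lett. **87**, 023902 (2001).
9. F. S. Roux, "Optical vortex trajectories in an astigmatic and elliptical Gaussian beam," arXiv:physics/0602069.
10. J. M. Andersen *et al.*, "Hydrodynamics of noncircular vortices in beams of light and other two-dimensional fluids," arXiv:2102.09551.
11. S. Konkel and A. J. Makowski, Phys. Lett. A **238**, 95 (1998).
12. C. Efthymiopoulos, C. Kalapotharakos and G. Contopoulos, "Nodal points and the transition from ordered to chaotic Bohmian trajectories," arXiv:0709.2038.
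13. N. G. Underwood, "Extreme quantum nonequilibrium, nodes, vorticity, drift, and relaxation retarding states," arXiv:1705.06757.
14. M. V. Berry and M. R. Dennis, Proc. R. Soc. Lond. A **457**, 141 (2001).
15. M. Passare, "How to compute $\sum1/n^2$ by solving triangles," arXiv:math/0701039.
16. M. S. Ashbaugh and R. D. Benguria, Ann. Math. **135**, 601 (1992).
17. R. Bañuelos and P. J. Méndez-Hernández, "Hot-spots for conditioned Brownian motion," Illinois J. Math. **50**, 1 (2006).
18. Y. Li, "Strict hot spots and absence of interior critical points on simply connected planar Hölder domains," arXiv:2611.29324.
19. "Interior and boundary hot spots in dimensions two and higher," arXiv:2612.20350, Section 8.4.
20. A. Ya. Bekshaev, M. S. Soskin and M. V. Vasnetsov, J. Opt. A **6**, S170 (2004).
21. H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).
22. E. B. Davies and B. Simon, J. Funct. Anal. **59**, 335 (1984).
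23. B. Simon, Ann. Phys. **58**, 76 (1970).
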